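\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\kay}{\mathbf{k}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rank one orbit closures of large degree have closed rel leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that a rank one orbit closure with dense rel leaves, in a stratum with $n$ zeros, has a field of definition of degree at most $n^2(n-1)^2/2$, whatever the genus. Above this degree, the cylinders of every surface in the orbit closure are governed by a lattice, as they are on a Veech surface.
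\end{abstract}

A $\GL_2^+(\R)$-orbit closure $\Mc$ of translation surfaces has \textit{rank one} if its absolute periods vary only through the action of $\GL_2^+(\R)$. Every surface in such an orbit closure is completely periodic \cite{Wri2}. Gottlieb Fenves \cite{Got} recently showed that a completely periodic surface is Veech as soon as its parallel cylinders have commensurable moduli. This leaves the problem of describing the rank one orbit closures which are not closed orbits.

These orbit closures are foliated by \textit{rel leaves}, along which the zeros move and the absolute periods stay fixed. By Ygouf \cite{Ygo1}, either all leaves are closed, or all leaves in the unit area locus $\Mc^1$ are dense in it. Branched covers of a Veech surface give closed leaves. The nonarithmetic eigenform loci of Calta \cite{Cal} and McMullen \cite{McM} in $\mathcal H(1,1)$ give dense leaves; see \cite{Ygo2}.

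The main arithmetic invariant of $\Mc$ is its \textit{field of definition} $\kay(\Mc)$, the smallest field over which it is cut out in period coordinates. Wright \cite{Wri1} bounded the degree of this field by the genus. Eskin-Filip-Wright \cite{EskFilWri} showed that each stratum contains only finitely many orbit closures of degree at least three, without identifying them. Rank one orbit closures have been studied in hyperelliptic components by Apisa \cite{Api}, and in the genus three strata with two zeros by Ygouf \cite{Ygo3}. Our main theorem applies to every stratum, and its bound does not involve the genus. Marked points count as zeros throughout.

\begin{thm}\label{thm:main}
Let $\Mc$ be a rank one orbit closure in a stratum with $n$ zeros, and suppose that
\[
[\kay(\Mc):\Q] > \tfrac12\, n^2(n-1)^2 .
\]
Then every rel leaf of $\Mc$ is closed. Moreover, for each $x\in\Mc$ there is a lattice $\Gamma<\SL_2(\R)$ such that the cylinder directions of $x$ are exactly the cusps of $\Gamma$, and the holonomy vectors of the cylinders of $x$ lie in finitely many $\Gamma$-orbits.
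\end{thm}

For $n=2$ the bound is $2$, which is sharp by the genus two examples. Nothing is assumed about the rel deformations tangent to $\Mc$: they may form a proper subspace of all rel deformations, and the zeros may move with incommensurable velocities. The theorem has the following consequence, in the spirit of \cite{SmiWei2} and \cite{Got}, which requires no hypothesis on moduli.

\begin{cor}\label{cor:periodic}
Let $x$ be a completely periodic surface with $n$ zeros on which the ratios of circumferences of parallel cylinders are bounded. Suppose that the circumferences in some direction span a $\Q$-vector space of dimension greater than $n^2(n-1)^2/2$. Then there is a lattice $\Gamma$ as in Theorem \ref{thm:main}.
\end{cor}

Theorem \ref{thm:main} falls short of a classification. We expect that the bound $2$ holds for every $n$, and that closed leaves come only from covers of Veech surfaces. Neither statement is proved here, and we say nothing about higher rank.

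The proof has three steps. The positivity argument of \cite{Got} shows that the extreme cylinder decompositions in $\Mc$ have finitely many shapes. A pigeonhole argument shows that, in large degree, an irrational rel twist determines a two-dimensional subspace of $\kay(\Mc)$ which survives the collapse of cylinders. A minimum principle, coming from a Galois conjugate Hodge structure, then rules out irrational rel twists. Such twists are also the source of dense leaves in \cite{Ygo2}. The minimum principle is an analogue of the balancing relation in Hirzebruch's resolution of Hilbert modular cusps.

Until the proof of Corollary \ref{cor:periodic}, $\Mc$ has rank one. We write $\kay=\kay(\Mc)$, $d=[\kay:\Q]$ and $N=\binom n2$, so that the hypothesis reads $d>2N^2$. We pass to a finite manifold cover of the stratum in which the zeros are labelled, and to a component of the normalization of the preimage of $\Mc$. By \cite{EskMir,EskMirMoh}, $\Mc$ is then a connected, properly immersed, linear manifold, and $\Mc^1$ carries a finite affine measure $\mu$.

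At $x=(X,\omega)$ with zero set $\Sigma$, let $T\subset H^1(X,\Sigma;\R)$ be the real tangent space of $\Mc$. Let $V$ be its image in $H^1(X;\R)$, and let $W$ be the kernel of $T\to V$. Then
\[
T=\R\re\omega\oplus\R\im\omega\oplus W,
\]
and the rel leaf through $x$ is locally $\omega+W\otimes\C$. An element $t\in W$ is a function on $\Sigma$ modulo constants, and takes the value $t(Q)-t(P)$ on a path from $P$ to $Q$. The space $W$ is the same at every point of $\Mc$, and we fix a Euclidean norm on it. If $W=0$ then $\Mc$ is a closed orbit and Theorem \ref{thm:main} follows from the work of Veech and Smillie (see \cite{SmiWei2}). So we assume $r=\dim W\ge1$.

Suppose $x$ is horizontally periodic, with cylinders $C_i$ of circumference $c_i$, height $h_i$ and core curve $\gamma_i$. Let $\gamma_i^*\in H^1(X,\Sigma;\Z)$ count upward crossings of $\gamma_i$, so that $\im\omega=\sum h_i\gamma_i^*$. We identify a real vector $m=(m_i)$ with the class $\sum m_ic_i\gamma_i^*$. The \textit{twist space} $\Tw(x)$ consists of the vectors $m$ which lie in $T$. It contains the vector of moduli $m(x)=(h_i/c_i)$. We will use the following known facts.

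\begin{enumerate}
\item[(A)] On a surface in $\Mc$, any direction containing a cylinder is periodic \cite[Theorem 1.5]{Wri2}.
\item[(B)] The space $T$ is defined over $\kay$. The Galois conjugates $V_\sigma$ of $V$, indexed by the $d$ embeddings $\sigma$ of $\kay$, are flat subbundles whose sum is direct \cite{Wri1}. The field $\kay$ is totally real, and each $V_\sigma$ is a subvariation of Hodge structure \cite{Fil}.
\item[(C)] The space $\Tw(x)$ is defined over $\Q$ in the coordinates $m_i$. The ratios of circumferences of parallel cylinders on surfaces in $\Mc$ form a finite set \cite[\S4 and Theorem 1.4]{MirWri}.
\item[(D)] If $\ell$ is the length of the shortest saddle connection, then $\mu(\ell<\eta)=O(\eta^2)$, by the Siegel-Veech formula \cite{Vee,EskMas}.
\item[(E)] If $x$ has no vertical saddle connections and $t\in W$, then the rel deformation $\omega+i\rho t$ is defined for all $\rho\in\R$ \cite{MinWei}.
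\end{enumerate}

A class is a combination of the $\gamma_i^*$ exactly when it vanishes on all horizontal saddle connections. Hence $\Tw(x)=\R\im\omega\oplus W_x$, where $W_x$ consists of the $t\in W$ which vanish on all of them. We call $x$ \textit{stable} if $W_x=W$, and \textit{rigid} if $W_x=0$.

The $\gamma_i$ define proportional, $\kay$-rational functionals on $V$, so $c_i/c_j\in\kay$. We call $x$ \textit{normalized} if it has unit area and all $c_i\in\kay$; this can be arranged with a diagonal matrix. For normalized $x$ we put
\[
v_\sigma(m)=\sum_i m_i\,\sigma(c_i)^2,\qquad y_\sigma(x)=v_\sigma(m(x)),
\]
and write $v$ for $v_\sigma$ when $\sigma$ is the identity. The functional $v$ is the intersection pairing with $\re\omega$. Thus $v(m(x))=1$, and the kernel of $v$ on $\Tw(x)$ is $W_x$. Let
\[
\Pi(x)=\{v(m): m\in\Tw(x)\text{ has rational coordinates}\}\subset\kay .
\]
This is a nonzero $\Q$-subspace. For rational $m$ we have $v_\sigma(m)=\sigma(v(m))$. So $v_\sigma$ is a multiple of $v$ on $\Tw(x)$ if and only if $\sigma(a)/a$ is constant on $\Pi(x)\setminus\{0\}$, and this holds for every $\sigma$ if and only if $\dim\Pi(x)=1$. We call $x$ \textit{irrational} if it is normalized and stable and $\dim\Pi(x)\ge2$.

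We start with a standard observation.

\begin{lemma}\label{lemma:span}
The horizontal circumferences of a normalized surface span $\kay$ over $\Q$.
\end{lemma}
\begin{proof}
By (C), there is a positive rational vector $m\in\Tw(x)$. The operator $\xi\mapsto\sum m_i\xi(\gamma_i)\gamma_i^*$ on $H^1(X;\R)$ is rational, preserves $V$, and is nonzero on $V$. It therefore preserves each $V_\sigma$ and is nonzero there, so by (B) it has rank at least $d$ on $\bigoplus V_\sigma$. It factors through the map $\xi\mapsto(\xi(\gamma_i))_i$, which sends $V_\sigma$ to the line spanned by $(\sigma(c_i))_i$. These $d$ vectors are thus linearly independent.
\end{proof}

A \textit{shape} is the list $D=(c_i,h_i)_{i\in I}$ of horizontal circumferences and heights of a normalized rigid surface. The twist space of such a surface is a rational line, so its moduli are commensurable. Writing $h_i/c_i=q_i/e_D$ with $q_i\in\Q$ and $e_D=c_1/h_1$, we get
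\[
e_D=\sum_i q_ic_i^2\in\kay,\qquad y_\sigma(D):=\sum_i\frac{h_i}{c_i}\,\sigma(c_i)^2=\frac{\sigma(e_D)}{e_D}.
\]
The next lemma adapts the main argument of \cite{Got}. The additional point is that the denominators are bounded uniformly over $\Mc$.

\begin{lemma}\label{lemma:shapes}
There are finitely many shapes, up to the rescaling $(c_i,h_i)\mapsto(\lambda c_i,h_i/\lambda)$.
\end{lemma}
\begin{proof}
The number of cylinders is bounded, and by (C) the ratios $c_i/c_j$ lie in a finite set. So it is enough to show that the areas $c_ih_i$ lie in a finite set. Since $c_ih_i=q_ic_i^2/\sum_jq_jc_j^2$, all Galois conjugates of $c_ih_i$ lie in $(0,1]$. A finitely generated subgroup of $\kay$ is discrete in $\kay\otimes\R$, so it remains to place all the areas in one such subgroup.

Fix a point $\omega_0$ of $\Mc^1$ with periods in $\kay+i\kay$. Let $\Lambda\subset\kay$ be the finitely generated group spanned by the determinants of pairs of its relative periods. Given a normalized rigid surface $\omega$, identify cohomology groups along a path from $\omega_0$ to $\omega$ in $\Mc$. Then $\omega=g\omega_0+z$ with $g\in\SL_2(\R)$ and $z\in W\otimes\C$. Hence
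\[
c_i\im\omega=\det\big(\omega(\gamma_i),\omega(\cdot)\big)=\det\big(\omega_0(\gamma_i),\omega_0(\cdot)\big)+t
\]
for some $t\in W$. The left side vanishes on each horizontal saddle connection, so $t$ takes a value in $\Lambda$ on each of them. By rigidity these saddle connections span $W^*$. As functionals on $W$, they belong to the finite set of $\kay$-rational functionals $t\mapsto t(Q)-t(P)$. So $t$ lies in a finitely generated group of $\kay$-points of $W$ which does not depend on $\omega$. Evaluating the displayed equation on a saddle connection crossing $C_i$ completes the proof.
\end{proof}

We say that a horizontally periodic $x\in\Mc$ is \textit{adjacent} to the shape $D$ if it has distinct horizontal cylinders $C_i$, $i\in I$, of circumferences $c_i$, such that
\[
t(x):=\im\omega-\sum_{i\in I}h_i\gamma_i^*\in W .
\]
Here the $h_i$ are the heights listed in $D$, and $x$ may have further horizontal cylinders. Such an $x$ is normalized, we have $t(x)\in W_x$, and
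\begin{equation}\label{eq:y}
y_\sigma(x)=y_\sigma(D)+v_\sigma(t(x)).
\end{equation}
For a normalized stable $x$, consider the compact polytope
\[
\mathcal P(x)=\{m\in\Tw(x): v(m)=1,\ m_i\ge0\text{ for all }i\},
\]
which contains $m(x)$ in its relative interior.

\begin{lemma}\label{lemma:vertices}
Let $x$ be normalized and stable, and let $m$ be a vertex of $\mathcal P(x)$. Then the pairs $(c_i,m_ic_i)$ with $m_i>0$ form a shape to which $x$ is adjacent.
\end{lemma}
\begin{proof}
Shear $x$ horizontally so that it has no vertical saddle connections. The vector $t=m-m(x)$ lies in $W$, so by (E) the deformation $\omega+i\rho t$ is defined for $0\le\rho\le1$. For $\rho<1$ it only changes the heights of the cylinders. At $\rho=1$, the cylinders with $m_i>0$ have heights $m_ic_i$ and total area $1$, so they fill the resulting surface $x_0$. An element of $W_{x_0}$ is a vector in $\Tw(x)\cap\ker v$ supported on these cylinders. It must vanish, because $m$ is a vertex. Thus $x_0$ is rigid.
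\end{proof}

The hypothesis on the degree enters only through the following lemma.

\begin{lemma}\label{lemma:planes}
Suppose that $d>2N^2$ and that $x$ is irrational.
\begin{enumerate}
\item[(i)] If $\lambda\in\kay$ satisfies $\lambda\Pi(x)=\Pi(x)$, then $\lambda\in\Q$.
\item[(ii)] If $x'$ is also irrational, and $x$ and $x'$ are adjacent to the same shape $D=(c_i,h_i)_{i\in I}$, then for some $i,j\in I$ and some sign,
\[
\Pi(x)=\Pi(x')=(h_i\pm h_j)^{-1}(\Q c_i+\Q c_j).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a horizontal cylinder $C_i$ of $x$, define $\delta_i\in W^*$ by $\delta_i(t)=t(Q)-t(P)$, where $P$ is a zero on the bottom of $C_i$ and $Q$ is a zero on its top. Since $x$ is stable, this does not depend on the choice of $P$ and $Q$. It is the restriction to $W$ of the functional $c_im_i$ on $\Tw(x)$.

If $\delta_i=0$, then the nonzero functional $m_i$ vanishes on $W=\ker v$. So $v$ is a multiple of $m_i$, and $\dim\Pi(x)=1$. Hence every $\delta_i$ is nonzero, and is one of at most $2N$ functionals, which come in opposite pairs.

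Suppose that $\delta_i=\epsilon\delta_j$ with $\epsilon=\pm1$, and that $c_i/c_j\notin\Q$. The functional $c_im_i-\epsilon c_jm_j$ vanishes on $W$, so
\[
c_im_i-\epsilon c_jm_j=\eta\, v(m)\qquad\text{for all }m\in\Tw(x),
\]
with $\eta$ a constant. Evaluating at a positive rational vector shows that $\eta\ne0$. Evaluating at all rational vectors, and using $\dim\Pi(x)\ge2$, we obtain
\begin{equation}\label{eq:plane}
\Pi(x)=\eta^{-1}(\Q c_i+\Q c_j).
\end{equation}

We prove (i). By Lemma \ref{lemma:span}, the circumferences represent at least $d>N$ commensurability classes. So a pair $i,j$ as above exists, and $\dim\Pi(x)=2$. If $\lambda$ were irrational, then $\Q(\lambda)$ would be a quadratic field and $\Pi(x)$ would be a line over it. By \eqref{eq:plane}, any two cylinders with $\delta_i=\pm\delta_j$ would then have $c_i/c_j\in\Q(\lambda)$. All the circumferences would lie in $N$ lines over $\Q(\lambda)$, and Lemma \ref{lemma:span} would give $d\le2N$, a contradiction.

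We prove (ii). Each $i\in I$ gives a pair $(\delta_i,\delta_i')$, computed on $x$ and on $x'$. Up to a common sign there are at most $2N^2$ such pairs. By Lemma \ref{lemma:span}, applied to the rigid surface, the $c_i$ with $i\in I$ represent at least $d>2N^2$ commensurability classes. So there are $i,j\in I$ with $c_i/c_j\notin\Q$ and $(\delta_i,\delta_i')=\epsilon(\delta_j,\delta_j')$. The class $\sum_{k\in I}h_k\gamma_k^*$ lies in $\Tw(x)$, and $v$ takes the value $1$ on it. Evaluating there gives $\eta=h_i-\epsilon h_j$. The same holds on $x'$, so \eqref{eq:plane} gives the result.
\end{proof}

We next prove the minimum principle, which holds in every degree.

\begin{lemma}\label{lemma:minimum}
Let $D$ be a shape and $\sigma$ an embedding of $\kay$. If $y_\sigma(x)\ge y_\sigma(D)$ for every stable $x$ adjacent to $D$, then equality holds for every such $x$.
\end{lemma}
\begin{proof}
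Choose $\varepsilon>0$ so that $|t(Q)-t(P)|\le\frac12\min_{i\in I} h_i$ whenever $|t|\le2\varepsilon$. Let $\Nc$ be the space of surfaces $x$ adjacent to $D$, together with a choice of the cylinders $C_i$, $i\in I$, such that $t=t(x)$ satisfies $|t|<2\varepsilon$. On $\Nc$ the cylinder $C_i$ has height at least $h_i/2$, so these cylinders persist in limits. Hence the sets $\{\ell\ge\eta,\ |t|\le3\varepsilon/2\}$ are compact for $\eta>0$.

Put $\beta=\sum_{i\in I}h_i\gamma_i^*$. The annihilator of $\gamma_1$ in $T$ is $\R\beta\oplus W$. So, by (A), $\Nc$ is a manifold, locally parametrized by
\[
\omega_1+a\beta+s+i(t-t_1),\qquad (a,s,t)\in\R\times W\times W,
\]
where $\omega_1$ is a base point with $t(\omega_1)=t_1$. The coordinate changes are translations in $(a,s)$. Let $\nu=da\,ds\,dt$, and let $\nabla$ and $\Delta$ be the gradient and Laplacian in the variables $(s,t)$, that is, along the rel leaves.

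\medskip
\textit{Step 1: we have $\nu(\Nc)<\infty$ and $\nu(\ell<\eta)=O(\eta^2)$.}
Let $B$ be a small neighborhood of the identity in the lower triangular subgroup of $\SL_2(\R)$. In the local coordinates $g\omega_1+z$ on $\Mc^1$, the measure $\mu$ is a fixed multiple of the product of Haar measure in $g$ and Lebesgue measure in $z\in W\otimes\C$. So the map $B\times\Nc\to\Mc^1$, $(b,x)\mapsto bx$, is a local diffeomorphism, and pulls $\mu$ back to the product of $\nu$ with a fixed smooth measure on $B$.

Its fibers have bounded size. Indeed, the cylinders $bC_1$ that arise on a given surface have circumference at most $2c_1$, height at least $h_1/4$, and nearly equal directions. If $B$ is small, two such cylinders cannot cross, so there are boundedly many of them. The holonomy of $bC_1$ determines $b$, and there are then boundedly many choices of the other $C_i$. The claim now follows from the finiteness of $\mu$ and (D).

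\medskip
\textit{Step 2: $\Nc$ is, up to measure zero, a finite union of families of tori.}
Remove from $W$ the hyperplanes of the form $\{t(P)=t(Q)\}$, and let $\Nc^\circ\subset\Nc$ be the set where $t(x)$ lies in one of the remaining open cones. Since $t(x)$ vanishes on every horizontal saddle connection, the points of $\Nc^\circ$ are stable.

Let $E$ be a component of $\Nc^\circ$, lying over a cone $\Omega$, and let $x\in E$. With $\delta_j$ defined as in the proof of Lemma \ref{lemma:planes}, the cylinders of $x$ have heights $h_i+\delta_i(t)$ for $i\in I$, and $\delta_j(t)$ for $j\notin I$. These remain positive on $\Omega\cap\{|t|<2\varepsilon\}$. So $E$ is obtained from $x$ by changing heights and twisting, and by (C) it is the product of a torus $\Tw(x)/\Lambda_E$ with $\Omega\cap\{|t|<2\varepsilon\}$.

An element of $\Lambda_E$ permutes the horizontal saddle connections, and it has integer coordinates $m_j$ if this permutation is trivial. So a bounded multiple of any element of $\Lambda_E$ is integral. By (C) all circumferences are bounded below, so the map $(a,s)\mapsto m$ has bounded norm. Therefore the shortest vector of $\Lambda_E$ in the coordinates $(a,s)$ is bounded below, and so is $\nu(E)$. By Step 1, there are finitely many components $E$.

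\medskip
\textit{Step 3: there is a positive harmonic function whose averages are $y_\sigma$.}
By (B), $V_\sigma\otimes\C$ contains a unique holomorphic one-form $\theta$ with $\theta(\gamma_1)=\sigma(c_1)$. It satisfies $\theta(\gamma_j)=\sigma(c_j)$ for every horizontal cylinder. Set $u=\frac i2\int_X\theta\wedge\bar\theta>0$. Locally, choose a flat basis $\xi,\zeta$ of $V_\sigma$ with
\[
\xi(\gamma_1)=\sigma(c_1),\qquad\zeta(\gamma_1)=0,\qquad\int_X\xi\wedge\zeta=1.
\]
Then $\theta=\xi+\tau\zeta$, where $\tau$ is holomorphic on $\Mc$, and $u=\im\tau$. In particular $\Delta u=0$ on $\Nc$.

Fix a component $E$ and $x\in E$. The surfaces $\omega+\sum z_jc_j\gamma_j^*$, with $z\in\Tw(x)\otimes\C$ and $m(x)+\im z$ positive, form a tube domain on which $\tau$ is holomorphic. Translating $z$ by an integral $m\in\Lambda_E$ performs a multitwist. This adds $\sum m_j\sigma(c_j)\gamma_j^*$ to the class of $\theta$, and hence adds $v_\sigma(m)$ to $\tau$. So $\tau-v_\sigma(z)$ is holomorphic and periodic, and its average over real translations is constant. Consequently, the average of $u$ over the torus of $E$ at $t$ equals
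\[
b_E+\lambda_E(t),
\]
where $b_E$ is a constant and $\lambda_E$ is the linear function $v_\sigma|_W$, computed with the cylinders of $E$. By Step 2, it follows that $u$ is $\nu$-integrable. By \eqref{eq:y} and the hypothesis, $\lambda_E\ge0$ on $\Omega$.

Let $\psi=\psi_0(|t|)$, where $\psi_0$ is smooth, nonincreasing, equal to $1$ near $0$, and zero on $[\varepsilon,\infty)$. Write $S$ for the unit sphere of $W$. In polar coordinates we find $\int_\Omega\Delta\psi\,dt=0$ and
\[
\int_\Omega\lambda_E\,\Delta\psi\,dt=-\Big(\int_{\Omega\cap S}\lambda_E\Big)\int_0^\infty\rho^{r-1}\psi_0'(\rho)\,d\rho\ \ge 0 .
\]
Hence $\int_\Nc u\,\Delta\psi\,d\nu\ge0$, with equality only if every $\lambda_E$ vanishes.

\medskip
\textit{Step 4: we have $\int_\Nc u\,\Delta\psi\,d\nu\le0$.}
This says that a positive harmonic function remains superharmonic across the collisions of zeros. For small $\eta$, let $\chi=\chi_\eta$ equal $0$ where $\ell\le\eta^2$, equal $1$ where $\ell\ge\eta$, and be affine in $\log\ell$ in between. Since $|\nabla\ell|$ is bounded, Step 1 and a dyadic decomposition give
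\[
\|\nabla\chi\|_2^2=O(1/|\log\eta|).
\]
Fix $k>0$ and put $w=\min(u,k)$. Then $\int\nabla w\cdot\nabla\phi\,d\nu\ge0$ for every compactly supported Lipschitz function $\phi\ge0$.

Let $\psi_1\ge0$ be a smooth function of $t$ which equals $1$ for $|t|\le\varepsilon$ and $0$ for $|t|\ge3\varepsilon/2$. Taking $\phi=(k-w)(\chi\psi_1)^2$ gives
\[
\|\chi\psi_1\nabla w\|_2\le2k\,\|\nabla(\chi\psi_1)\|_2,
\]
which stays bounded as $\eta\to0$. Taking $\phi=\chi^2\psi$ and integrating by parts gives
\[
\int w\chi^2\Delta\psi\,d\nu\le2\int\chi\psi\,\nabla w\cdot\nabla\chi\,d\nu-2\int w\chi\,\nabla\psi\cdot\nabla\chi\,d\nu .
\]
By Cauchy-Schwarz, the right side tends to $0$ as $\eta\to0$. So $\int w\,\Delta\psi\,d\nu\le0$. Since $u$ is integrable, we may let $k\to\infty$.

\medskip
Steps 3 and 4 show that every $\lambda_E$ vanishes. Any stable $x$ adjacent to $D$ can be moved into $\Nc^\circ$ by changing only its heights, and this does not change $v_\sigma|_W$. So $v_\sigma(t(x))=0$, and \eqref{eq:y} finishes the proof.
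\end{proof}

Our last lemma describes the leaves when there are no irrational surfaces.

\begin{lemma}\label{lemma:leaf}
Suppose that $\Mc$ contains no irrational surface, and let $L$ be the rel leaf of a horizontally periodic surface $x$. Then every surface in $L$ is horizontally periodic, and only finitely many horizontal circumferences occur in $L$.
\end{lemma}
\begin{proof}
We may assume that $x$ is normalized. Then so is every horizontally periodic $x'\in L$, since its core curves and those of $x$ give proportional $\kay$-rational functionals on $V$. The cylinders of $x'$ persist on any nearby $x''\in L$. So $x''$ is horizontally periodic by (A), and $\Pi(x')\subset\Pi(x'')$. A generic small imaginary rel deformation of $x'$ is stable. It follows that $\Pi(x')$ is always a line, and that it is locally constant. Let $L_0$ be the open set of horizontally periodic $x'\in L$ with $\Pi(x')=\Pi(x)$.

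Let $c$ be a horizontal circumference on a surface in $L_0$, which we may take to be stable. Choose a vertex of its polytope at which this cylinder has positive height $h$. Lemma \ref{lemma:vertices} gives a shape $D$ containing $(c,h)$, with $e_D\in\Pi(x)$. By Lemma \ref{lemma:shapes}, $ch$ and $c^2/e_D$ lie in finite sets. Squaring has finite kernel on $\kay^*/\Q^*$, because $\kay$ has finitely many quadratic subfields. So $c$ lies in one of finitely many classes modulo $\Q^*$.

The number $c$ is an absolute period of $x$, so it lies in a fixed finitely generated group. The same is true of $h$. Indeed, the rigid surface built in Lemma \ref{lemma:vertices} is joined to $x$ by a path along which $\im\omega$ changes only by an element $t\in W$. As in Lemma \ref{lemma:shapes}, $t$ is determined by the vanishing of the imaginary periods of the horizontal saddle connections, so it lies in a finitely generated group depending only on $x$. Now fix a class $\Q^*c_0$ and a value of $ch$, and write $c=qc_0$. Then $q$ and $1/q$ both have bounded denominator. Hence $c$ takes finitely many values on $L_0$.

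Finally, each surface in $L_0$ has a horizontal cylinder with bounded circumference and area bounded below. So a limit in $L$ of points of $L_0$ has a horizontal cylinder. It is horizontally periodic by (A), and lies in $L_0$ because $\Pi$ is locally constant. Since $L$ is connected, $L_0=L$.
\end{proof}

We can now prove the results stated at the start.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that there is no irrational surface. Suppose that $x_*$ is one, and put $\Pi=\Pi(x_*)$. Choose $\sigma$ so that $\sigma(a)/a$ is not constant on $\Pi\setminus\{0\}$. Let $\Dc$ be the set of shapes $D$ for which some irrational $x$ with $\Pi(x)=\Pi$ is adjacent to $D$. It is nonempty by Lemma \ref{lemma:vertices}.

For $D\in\Dc$, Lemma \ref{lemma:planes}(ii) gives
\[
e_D^{-1}\Pi=e_D^{-1}(h_i\pm h_j)^{-1}(\Q c_i+\Q c_j)
\]
for some $i,j$. The right side is unchanged when $D$ is rescaled, so by Lemma \ref{lemma:shapes} it is one of finitely many subspaces. If $D$ and $D'$ give the same subspace, then $e_D/e_{D'}\in\Q$ by Lemma \ref{lemma:planes}(i), and so $y_\sigma(D)=y_\sigma(D')$. Thus $y_\sigma$ takes finitely many values on $\Dc$. Choose $D\in\Dc$ at which it is smallest.

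Let $x$ be stable and adjacent to $D$. If $x$ is not irrational, then $v_\sigma$ vanishes on $W$, and $y_\sigma(x)=y_\sigma(D)$ by \eqref{eq:y}. If $x$ is irrational, then $\Pi(x)=\Pi$ by Lemma \ref{lemma:planes}(ii), so $v_\sigma$ is a nonconstant affine function on $\mathcal P(x)$. By Lemma \ref{lemma:vertices}, its value at each vertex is $y_\sigma(D')$ for some $D'\in\Dc$. Since $m(x)$ is in the relative interior, $y_\sigma(x)>y_\sigma(D)$. The second case does occur, because $D\in\Dc$. This contradicts Lemma \ref{lemma:minimum}.

So Lemma \ref{lemma:leaf} applies, and we may return to the original stratum. Every translation surface has a cylinder, so by (A) there is a horizontally periodic surface in $\Mc^1$. All surfaces in its leaf have a horizontal saddle connection of bounded length. This is a closed condition with empty interior in $\Mc^1$, so the leaf is not dense. By \cite[Theorem 1]{Ygo1}, all leaves are closed.

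Now let $x\in\Mc^1$, let $L$ be its leaf, and let $\Gamma$ be the stabilizer of $L$ in $G=\SL_2(\R)$. The group $\Gamma$ is closed because $L$ is closed, and countable because it preserves the group of absolute periods. So it is discrete. The group $G$ acts transitively on the set of leaves \cite[Proposition 1]{Ygo1}, which gives a continuous equivariant map $\Mc^1\to G/\Gamma$. The image of $\mu$ is a finite invariant measure, so $\Gamma$ is a lattice.

Consider a cylinder direction of $x$, rotated to be horizontal. The leaf $L$ contains a stable surface, and a suitable positive integral vector in its twist space twists this surface to itself. That vector is a nonzero multiple of $\im\omega$ plus an element of $W$. So a nontrivial horizontal shear preserves $L$, and the direction is a cusp of $\Gamma$.

Conversely, suppose that the horizontal direction is a cusp of $\Gamma$. The horocycle orbit of $x$ then projects to a closed orbit in $G/\Gamma$, so its closure lies in the union of the horizontal shears of $L$. This closure contains a horizontally periodic surface \cite{SmiWei1}, and therefore so does $L$. By Lemma \ref{lemma:leaf}, $x$ is horizontally periodic.

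Finally, $\Gamma$ permutes the holonomy vectors of all cylinders on all surfaces in $L$. It has finitely many cusps up to equivalence, and by Lemma \ref{lemma:leaf} only finitely many of these vectors lie in a given direction. So they form finitely many $\Gamma$-orbits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
Rescale $x$ to unit area and let $\Mc$ be its orbit closure. Define $T$ and $V$ as before; the space $V$ is symplectic \cite{AviEskMol}. If $\Mc$ has rank one, then the circumferences in any periodic direction span a space of dimension $[\kay(\Mc):\Q]$ by Lemma \ref{lemma:span}, and Theorem \ref{thm:main} applies. So it is enough to rule out $\dim V\ge4$.

If $\dim V\ge 4$, we can choose $x'=(X',\omega')\in\Mc^1$, outside countably many proper analytic subsets, with two properties. First, parallel cylinders on $x'$ have core curves which are proportional as functionals on $V$. Second, no core curve is symplectically dual in $V$ to an element of $\R\re\omega'\oplus\R\im\omega'$.

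Rotate $x'$ so that it has a horizontal cylinder $C$. Choose $g_k\in\SL_2(\R)$ with $g_kx\to x'$, in such a way that the continuation of $C$ to $g_kx$ is horizontal. By hypothesis, the surfaces $g_kx$ are horizontally periodic with uniformly bounded circumferences. So $x'$ is horizontally periodic. For $\xi\in V$, the pairing $\int\xi\wedge\im\omega'=\sum h_i\xi(\gamma_i)$ is then a fixed nonzero multiple of $\xi(\gamma_1)$, by the first property. This contradicts the second.
\end{proof}

\end{document}
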